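\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\C}{^{\mathrm{C}}}
\newcommand{\V}{^{\mathrm{V}}}

\begin{document}

\title{Non-Abelian Routh reduction by a time-dependent symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} We give a short proof of the theorem of Crampin
and Mestdag on Routh reduction for a regular Lagrangian with a possibly
non-Abelian symmetry group. A time-dependent group element turns a curve
in a level set of momentum into a velocity curve, and a single
differentiation compares the first variations along the two. The
generalized Routh equations, the reduced equations and the reconstruction
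of solutions are all read off from this comparison. No connection on the
level set is needed.}

\section{Introduction}

Suppose that the coordinates $\theta^a$ are absent from a Lagrangian
$L(x,\dot x,\dot\theta)$, so that the momenta
$\partial L/\partial\dot\theta^a$ keep constant values $\mu_a$ during a
motion. Routh \cite{Routh} used these relations to remove the
$\dot\theta^a$ from $L-\mu_a\dot\theta^a$. The resulting function
$\R^\mu(x,\dot x)$ is a Lagrangian for the $x^i$, and the $\theta^a$ follow
by a quadrature. To see why, introduce auxiliary variables $\xi^a$ and
consider
\[
L(x,\dot x,\dot\theta+\xi)-\mu_a\xi^a .
\]
There are two ways to dispose of $\xi$. Making the expression stationary in
$\xi$ imposes the momentum relations and leaves $\R^\mu+\mu_a\dot\theta^a$.
On the other hand, once $\xi(t)$ is given, the shift
$\theta\mapsto\theta+\int\xi\,dt$ turns the expression into $L$, up to a
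function of $t$. So $\R^\mu+\mu_a\dot\theta^a$ and $L$ have the same first
variation along curves related by the shift, and the shift is Routh's
quadrature.

Routh's result was carried over to non-Abelian groups in \cite{MS,MRS} for
Lagrangians of the form $T-V$, and by Crampin and Mestdag \cite{CM} for
general regular Lagrangians. The proof in \cite{CM} builds adapted frames
on the level set of momentum and on its quotient, and reconstructs
solutions with the help of connections on the level set. Several other
proofs have appeared since. Langerock, Cantrijn and Vankerschaver
\cite{LCV} pass through cotangent bundle reduction, and Capriotti
\cite{Cap} through Cartan's formulation of mechanics. Langerock and
Castrill\'on L\'opez \cite{LC} split the quotient of velocity space into
three bundles, reduce the variations, and then eliminate one of the
factors. Garc\'{\i}a-Tora\~no Andr\'es, Mestdag and Yoshimura \cite{GMY}
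write the Hamilton--Pontryagin equations in a moving frame, and reduce
them using a second, invariant, frame and an invariant complement to the
isotropy algebra. The last two papers also cover singular Lagrangians,
which we do not consider.

Our purpose is to show that the elementary argument above proves the whole
theorem of \cite{CM}, once $\int\xi\,dt$ is replaced by the solution of
$h^{-1}\dot h=\xi$ in the group. It yields an identity, (\ref{key}) below,
which holds even along curves that are not velocity curves. It therefore
applies directly to an arbitrary lift of a reduced curve, so that
reduction and reconstruction become one statement. We need no symplectic
reduction, reduced variations, associated bundles or frames on the
quotient. We also dispense, in the reconstruction, with the assumption in
\cite{CM} that the Hessian is non-singular on the isotropy algebra.

The ingredients are not new. The stationarity of the Routhian in the group
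velocities is used in \cite{LC,GMY}, which are the closest earlier proofs,
and underlies the connection-free treatment of one cyclic variable in
\cite{GU}. The auxiliary variable $\xi$ is the gauge field of
Chern--Simons mechanics \cite{DJT}. Feh\'er and G\'abor \cite{FG} use such
a Lagrangian for a class of non-Abelian systems on Lie groups, and
particular gauged models are related to Routhians in \cite{Cap,Ok}.
Reconstruction by acting on a lift with a curve in the group is standard
\cite{MMR,MRS}. What we add is the way these are combined to prove the
general theorem.

Section~2 fixes the notation and states the theorem. The proof occupies
Sections~3 and~4. In Section~5 we recover the two connections of
\cite{CM}, and Section~6 contains an example in which neither is defined.

\section{Preliminaries}

Let a Lie group $G$, with Lie algebra $\g$ and basis $\{E_a\}$ of $\g$, act
freely and properly on the left on $M$. We write $hm$ for the action, $hw$
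for its tangent lift, $\tilde\xi$ for the fundamental vector field of
$\xi\in\g$, and $\tau:TM\to M$ for the projection. All curves are smooth
and are defined on an interval containing $0$. For curves $h$ in $G$ and
$c$ in $M$ the product rule reads
\begin{equation}\label{prod}
\frac{d}{dt}(hc)=h(\dot c+\tilde\xi),\qquad \xi=h^{-1}\dot h .
\end{equation}
Every curve $\xi$ in $\g$ equals $h^{-1}\dot h$ for a unique curve $h$ on
the same interval with $h(0)=e$, called its development
\cite[Ch.~3]{Sharpe}. By uniqueness, $h$ lies in a given closed subgroup if
and only if $\xi$ lies in the Lie algebra of that subgroup.

Fix a principal connection on $M\to M/G$, with $\g$-valued form $\omega$;
thus $\omega(\tilde\xi)=\xi$ and $\omega(hw)=\Ad_h\omega(w)$. Take
coordinates $(x^i)$ on $M/G$ and $(x^i,\theta^a)$ on $M$, and let $X_i$ be
the horizontal lift of $\partial/\partial x^i$. The $X_i$ are invariant,
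and we write
\[
X_i=\pd{}{x^i}-\Lambda^a_i\pd{}{\theta^a},\qquad
\tilde E_a=K^b_a\pd{}{\theta^b},\qquad [X_i,X_j]=R^a_{ij}\tilde E_a .
\]
The quasi-velocities of $w\in TM$ are defined by $w=v^iX_i+v^a\tilde E_a$;
in particular $v^i=dx^i(w)$.

For a function $F$ on an open subset of $TM$, let $\E_F(c)$ be the
Euler--Lagrange covector along a curve $c$. Its components in coordinates
$y^k$ are $\frac{d}{dt}(\partial F/\partial\dot y^k)-\partial F/\partial y^k$,
and for a compactly supported variation $c_s$ with variation field $Z$,
\begin{equation}\label{var}
\frac{d}{ds}\Big|_{s=0}\int F(\dot c_s)\,dt=-\int\langle\E_F(c),Z\rangle\,dt .
\end{equation}

Let $L$ be a $G$-invariant Lagrangian. Its momentum $p:TM\to\g^*$ is given
by $\langle p(w),\eta\rangle=\frac{d}{ds}\big|_{s=0}L(w+s\tilde\eta)$, that
is, $p_a=\partial L/\partial v^a$. Invariance of $L$ gives
$\langle p(hw),\Ad_h\eta\rangle=\langle p(w),\eta\rangle$. It also gives
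Noether's identity: along every curve $q$,
\begin{equation}\label{noether}
\langle\E_L(q),\tilde\eta\rangle=\frac{d}{dt}\langle p(\dot q),\eta\rangle ,
\end{equation}
since the two sides differ by the derivative of $L$ along the action of
$\eta$ on $TM$. Let $g$ be the fibre Hessian of $L$, with components
$g_{ij}$, $g_{ia}$, $g_{ab}$ in the frame $\{X_i,\tilde E_a\}$. As in
\cite{CM}, we assume that $g$ and its block $(g_{ab})$ are non-singular,
and write $(g^{ab})$ for the inverse of that block. The velocity curves of
the solutions of $\E_L=0$ are then the integral curves of a vector field
$\Gamma$ on $TM$. It is invariant, because $G$ permutes the solutions.

Fix $\mu\in\g^*$, with coadjoint isotropy group $G_\mu$ and isotropy
algebra $\g_\mu$, and put $N_\mu=p^{-1}(\mu)$. By the equivariance of $p$,
\begin{equation}\label{iso}
\text{for } n\in N_\mu,\qquad hn\in N_\mu\iff h\in G_\mu .
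\end{equation}
Since $\partial p_a/\partial v^b=g_{ab}$, the implicit function theorem
shows that $N_\mu$ is locally a graph $v^a=\iota^a(x^i,\theta^b,v^i)$, with
\[
B^a_i:=\pd{\iota^a}{v^i}=-g^{ab}g_{ib}.
\]
So $(x^i,\theta^a,v^i)$ are local coordinates on $N_\mu$. The Routhian
$\R^\mu$ is the restriction to $N_\mu$ of $L-\omega_\mu$, where
$\omega_\mu=\langle\mu,\omega\rangle$; it is always differentiated in these
coordinates. We choose $\{E_a\}=\{E_A,E_\alpha\}$ and
$(\theta^a)=(\theta^A,\theta^\alpha)$ so that $\{E_A\}$ is a basis of
$\g_\mu$ and $(x^i,\theta^\alpha)$ are coordinates on $M/G_\mu$. Then
$K^\alpha_A=0$.

The reduction theorem consists of the following four assertions.

\begin{itemize}
\item[(A)] $\Gamma$ is tangent to $N_\mu$. A curve $q$ with $\dot q$ in
$N_\mu$ solves the Euler--Lagrange equations if and only if $\dot q$
satisfies the {\em generalized Routh equations}
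\begin{equation}\label{GR}
\frac{d}{dt}\left(\pd{\R^\mu}{v^i}\right)-\pd{\R^\mu}{x^i}
+\Lambda^a_i\pd{\R^\mu}{\theta^a}=-\mu_aR^a_{ij}v^j .
\end{equation}

\item[(B)] The matrix $\partial^2\R^\mu/\partial v^i\partial v^j$ equals
$g_{ij}-g^{ab}g_{ia}g_{jb}$ and is non-singular.

\item[(C)] $\Gamma$ projects onto a vector field $\check\Gamma$ on
$N_\mu/G_\mu$, whose integral curves are the solutions of the
{\em Lagrange--Routh system}
\begin{equation}\label{LR}
\begin{gathered}
\dot x^i=v^i,\qquad
\dot\theta^\alpha=\iota^\beta K^\alpha_\beta-v^i\Lambda^\alpha_i,\\
\frac{d}{dt}\left(\pd{\R^\mu}{v^i}\right)-\pd{\R^\mu}{x^i}
+\Lambda^\alpha_i\pd{\R^\mu}{\theta^\alpha}=-\mu_aR^a_{ij}v^j .
\end{gathered}
\end{equation}

\item[(D)] Let $n$ be any lift to $N_\mu$ of a solution of (\ref{LR}), and
let $c=\tau\circ n$. Then $n-\dot c=\tilde\xi$ for a curve $\xi$ in
$\g_\mu$. If $h$ is the development of $\xi$, then $hn$ is the integral
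curve of $\Gamma$ through $n(0)$. If $n$ is horizontal for a principal
connection form $\Omega$ on $N_\mu\to N_\mu/G_\mu$, then
$\xi=\Omega(\Gamma(n))$.
\end{itemize}

In \cite{CM}, equations (\ref{GR}) are written
$\Gamma(\bar X_i\V\R^\mu)-\bar X_i\C\R^\mu=-\mu_aR^a_{ij}v^j$. Here
$\bar X_i\C$ and $\bar X_i\V$ are the complete and vertical lifts of $X_i$,
made tangent to $N_\mu$ by adding multiples of the $\partial/\partial v^a$.
The added terms annihilate our coordinates on $N_\mu$, so
$\bar X_i\C=\partial/\partial x^i-\Lambda^a_i\,\partial/\partial\theta^a$
and $\bar X_i\V=\partial/\partial v^i$, and the two forms agree.

\section{The generalized Routh equations}

Call a curve $n$ in $N_\mu$ {\em admissible} if $\dot x^i=v^i$ along it.
With $c=\tau\circ n$, this means that $n-\dot c$ is tangent to the
$G$-orbits, so that
\[
n=\dot c+\tilde\xi
\]
for a unique curve $\xi$ in $\g$. Let $h$ be the development of $\xi$, and
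put $q=hc$. By (\ref{prod}) we have $\dot q=hn$, so $hn$ is a velocity
curve. We shall compute $\E_L(q)$.

A coordinate patch of $N_\mu$ defines a Lagrangian
$L_\mu=\R^\mu(x,\theta,\dot x)+\omega_\mu$ on an open subset of $TM$. While
the admissible curve $n$ is in the patch,
\begin{equation}\label{Lmu}
L_\mu(\dot c)=L(n)-\omega_\mu(n)+\omega_\mu(\dot c)
=L(\dot c+\tilde\xi)-\langle\mu,\xi\rangle .
\end{equation}
Take a variation $c_s=(x_s,\theta_s)$ of $c$, supported in a compact time
interval during which $n$ stays in the patch. For small $s$ the coordinates
$(x_s,\theta_s,\dot x_s)$ define an admissible curve
$\dot c_s+\tilde\xi_s$, to which (\ref{Lmu}) applies. We keep $h$ and
$\xi=\xi_0$ fixed, and differentiate at $s=0$:
\begin{equation}\label{diff}
\partial_sL_\mu(\dot c_s)
=\partial_sL(\dot c_s+\tilde\xi)+\langle p(n)-\mu,\partial_s\xi_s\rangle
=\partial_sL\Big(\frac{d}{dt}(hc_s)\Big).
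\end{equation}
The second equality uses $p(n)=\mu$, the invariance of $L$, and
(\ref{prod}). If $c_s$ has variation field $Z$, then $hc_s$ is a variation
of $q$ with field $hZ$. Since $Z$ is arbitrary, integrating (\ref{diff})
and using (\ref{var}) gives
\begin{equation}\label{key}
\langle\E_L(q),hZ\rangle=\langle\E_{L_\mu}(c),Z\rangle
\qquad\text{for all }t\text{ and all }Z\in T_{c(t)}M .
\end{equation}

Take $Z=X_i$, so that $hZ=X_i$ as well. On the right of (\ref{key}), the
term $\R^\mu$ contributes the left-hand side of (\ref{GR}), evaluated along
$n$. The term $\omega_\mu$ contributes $d\omega_\mu(\dot c,X_i)$. Now
$\omega_\mu$ takes constant values on the frame $\{X_i,\tilde E_a\}$, and
$[X_i,\tilde E_a]=0$, so this contribution is
$\omega_\mu([X_i,X_j])v^j=\mu_aR^a_{ij}v^j$. Hence $\E_L(q)$ annihilates
the $X_i$ exactly when $n$ satisfies (\ref{GR}).

By (\ref{noether}), $\E_L(q)$ annihilates the $\tilde E_a$ exactly when
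$p(hn)$ is constant. Its initial value is $\mu$, so by (\ref{iso}) this
happens exactly when $h$ lies in $G_\mu$, that is, when $\xi$ lies in
$\g_\mu$. We have proved:
\begin{quote}
$(*)$\quad{\em For an admissible curve $n$, the curve $hn$ is an integral
curve of $\Gamma$ if and only if $n$ satisfies {\rm(\ref{GR})} and $\xi$
lies in $\g_\mu$.}
\end{quote}
Assertion (A) is the case $\xi=0$, $h=e$, the tangency of $\Gamma$ being
(\ref{noether}). In particular, a second-order field that conserves $p$ and
satisfies (\ref{GR}) on every level set must be $\Gamma$.

For (B), note that $\partial(L-\omega_\mu)/\partial v^a=p_a-\mu_a$ vanishes
on $N_\mu$. So $\partial\R^\mu/\partial v^i$ is the restriction of
$\partial L/\partial v^i$, and its derivative with respect to $v^j$ is
$g_{ij}+g_{ia}B^a_j=g_{ij}-g^{ab}g_{ia}g_{jb}$. This is the Schur
complement of $(g_{ab})$ in $g$, so its determinant is
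$\det g/\det(g_{ab})\neq0$.

For completeness we record the rearrangement of (\ref{GR}) given in
\cite{CM}; it is not used below. Let $[E_a,E_b]=C^c_{ab}E_c$, and on
$N_\mu$ put
\[
\bar E_a\C=K^b_a\pd{}{\theta^b},\qquad
\hat X_i\C=\bar X_i\C+B^a_i\bar E_a\C,\qquad
\Gamma_0=\Gamma-(\iota^a-B^a_jv^j)\bar E_a\C .
\]
The generator of the action of $E_a$ on $TM$ sends $L-\omega_\mu$ to
$-\mu_cC^c_{ab}v^b$, and it differs from $\bar E_a\C$ by multiples of the
$\partial/\partial v^b$. Therefore
$\bar E_a\C\R^\mu=-\mu_cC^c_{ab}\iota^b$, and differentiation in $v^i$ gives
$\bar E_a\C(\bar X_i\V\R^\mu)=-\mu_cC^c_{ab}B^b_i$. On substitution in
(\ref{GR}) the terms in $\iota^a$ cancel, leaving
\[
\Gamma_0(\bar X_i\V\R^\mu)-\hat X_i\C\R^\mu
=-\mu_c\big(R^c_{ij}-C^c_{ab}B^a_iB^b_j\big)v^j .
\]
(The arXiv version of \cite{CM} prints the opposite sign before the term in
$C^c_{ab}$.)

\section{The reduced vector field and reconstruction}

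The group $G_\mu$ acts freely and properly on $N_\mu$, and the invariant
functions $(x^i,\theta^\alpha,v^i)$ are local coordinates on the quotient.
The functions occurring in (\ref{LR}) are $\R^\mu$ and
\[
\Lambda^\alpha_i=-d\theta^\alpha(X_i),\qquad
\mu_aR^a_{ij}=\omega_\mu([X_i,X_j]),\qquad
\iota^\beta K^\alpha_\beta-v^i\Lambda^\alpha_i=d\theta^\alpha(n),
\]
where $n$ is the point of $N_\mu$. They are $G_\mu$-invariant because $L$,
$\omega_\mu$, $X_i$ and $\theta^\alpha$ are. So (\ref{LR}) is a system on
$N_\mu/G_\mu$. By (B) it can be solved for the $\dot v^i$, and so it
defines a vector field $\check\Gamma$ in each coordinate patch.

Now let $n$ be any curve in $N_\mu$, with $c=\tau\circ n$, and consider
(\ref{LR}) along its projection. The first line says that $dx^i$ and
$d\theta^\alpha$ annihilate $n-\dot c$. This means that $n-\dot c$ is
tangent to the $G_\mu$-orbits, or that $n$ is admissible with $\xi$ in
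$\g_\mu$. The second line is (\ref{GR}), because
$\partial\R^\mu/\partial\theta^A=0$. These are precisely the conditions in
$(*)$. Hence {\em the projection of $n$ solves {\rm(\ref{LR})} if and only
if $n$ is admissible and $hn$ is an integral curve of $\Gamma$.}

Applied to the integral curves of $\Gamma$, for which $h=e$, this shows
that $\Gamma$ projects onto $\check\Gamma$, which is therefore globally
defined. That proves (C). Applied to a lift of a solution of (\ref{LR}), it
proves (D) apart from the final formula. Such lifts exist, through any
point of the initial fibre, because a principal bundle over an interval is
trivial.

For the final formula, apply the product rule to the action of $G_\mu$ on
$N_\mu$. It gives $\Gamma(hn)=h(\dot n+\xi_N)$, where $\xi_N$ is the
fundamental vector field of $\xi$ on $N_\mu$. Since $\Gamma$ is invariant,
$\Gamma(n)=\dot n+\xi_N$. If $\Omega(\dot n)=0$ it follows that
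$\xi=\Omega(\Gamma(n))$. The proof of the theorem is complete.

\section{Two connections on the level set}

Suppose now, as is done in \cite{CM}, that the block $(g_{AB})$ has an
inverse $(G^{AB})$ at each point of $N_\mu$. For $n\in N_\mu$ and
$Z\in T_{\tau(n)}M$ put
\[
P_n(Z)=G^{AB}g_n(Z,\tilde E_B)\,E_A\in\g_\mu .
\]
This represents the $g_n$-orthogonal projection of $Z$ onto the tangent
space of the $G_\mu$-orbit. So $P_n(\tilde\eta)=\eta$ for $\eta\in\g_\mu$,
and the invariance of the Hessian gives $P_{hn}(hZ)=\Ad_hP_n(Z)$ for
$h\in G_\mu$. For $W\in T_nN_\mu$ define
\[
\Omega^{\mathrm m}(W)=P_n\big(T\tau(W)\big),\qquad
\Omega^{N_\mu}(W)=P_n\Big(\widetilde{\omega(T\tau(W))}\Big).
\]
Both forms are equivariant and send $\eta_N$ to $\eta$, so both are
principal connections. They are the two connections of \cite{CM}. Since
$T\tau(\Gamma(n))=n=v^iX_i+\iota^a\tilde E_a$, the corresponding
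reconstruction equations in (D) are
\[
h^{-1}\dot h=(\iota^A+\Upsilon^A_\alpha\iota^\alpha+\Upsilon^A_iv^i)E_A
\qquad\text{and}\qquad
h^{-1}\dot h=(\iota^A+\Upsilon^A_\alpha\iota^\alpha)E_A ,
\]
each evaluated along the appropriate horizontal lift. Here
$\Upsilon^A_\alpha=G^{AB}g_{B\alpha}$ and $\Upsilon^A_i=G^{AB}g_{Bi}$.

For a simple mechanical system $L=T-V$, choose $\omega$ so that $g_{ia}=0$.
Then $\iota^a=g^{ab}\mu_b$ and
$\R^\mu=\frac12g_{ij}v^iv^j-V-\frac12g^{ab}\mu_a\mu_b$. The two connections
coincide, and $g(n,\tilde E_B)=\mu_B$, so the reconstruction equation is
$h^{-1}\dot h=G^{AB}\mu_BE_A$.

\section{An illustrative example}

Let $G=SL(2,\mathbb R)$ act by left multiplication on the second factor of
$M=\mathbb R\times G$. Take $\omega=dm\,m^{-1}$ and
\[
L=\tfrac12\dot x^2+\tfrac12f(x)\tr\big((\dot mm^{-1})^2\big)-V(x),
\qquad f>0 .
\]
The trace form is non-degenerate on $\g$, so the assumptions of Section~2
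hold. Using it to identify $\g^*$ with $\g$, we find $p=f(x)\,\dot mm^{-1}$.
Let $\mu$ be a non-zero nilpotent matrix. Then $\g_\mu=\mathbb R\mu$ and
$\tr\mu^2=0$. Hence $g_{AB}=0$, and neither connection of Section~5 is
defined.

Assertion (D) applies nevertheless. On $N_\mu$ the group velocity is
$\mu m/f(x)$, which is tangent to the $G_\mu$-orbit, and
$\R^\mu=\frac12v^2-V$. The system (\ref{LR}) is therefore $\ddot x=-V'(x)$,
$\dot\theta^\alpha=0$. We may lift a solution by keeping $m$ equal to a
constant $m_0$. Then $\xi=\mu/f(x(t))$, and since $\mu^2=0$ the
reconstructed motion is
\[
m(t)=\Big(1+\mu\int_0^t\frac{du}{f(x(u))}\Big)m_0 .
\]

\end{document}
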